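\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{question}[theorem]{Question}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
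\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vk}{{\vec\kappa}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RO}{\mathrm{RO}}
\DeclareMathOperator*{\colim}{colim}

\title{Stable modes and Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A mode is an idempotent algebra in presentable $\infty$-categories. Modes categorify the solid rings, which were classified by Bousfield and Kan.

We prove that no comparable classification of stable modes is possible: every Boolean algebra embeds in the poset of modes below any given nonzero stable mode. In particular, there is a proper class of rational stable modes, and no nonzero stable mode is minimal. It also follows that, over any field, two nonzero presentably symmetric monoidal stable $\infty$-categories can have zero tensor product.

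In the other direction, we show that $\Mod_\bQ$ is the only rational stable mode with a nonzero colimit-preserving functor to spectra. No axioms beyond the usual ones are needed.
\end{abstract}

\section*{Introduction}
\noindent A commutative ring $R$ is \emph{solid} if the multiplication $R\otimes R\to R$ is an isomorphism. Bousfield and Kan \cite{BK} determined all solid rings. They form a set, the prime fields play the role of its points, and the only nonzero solid $\bQ$-algebra is $\bQ$.

One categorical level higher, a \emph{mode} is a presentably symmetric monoidal $\infty$-category $\cM$ for which $\cM\otimes\cM\to\cM$ is an equivalence. Being an $\cM$-module is then a property of a presentable $\infty$-category (HA\footnote{Throughout, HA stands for Lurie's \textit{Higher Algebra} \cite{HA}.} \S4.8.2). For example, $\Sp$ classifies stability, and $\Mod_\bQ$ classifies rational stability. We say that $\cM$ is \emph{below} $\cN$ if $\cM$ is an $\cN$-module. This is a partial order on modes, in which meets are tensor products.

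The subject of this paper is the problem of classifying stable modes. The theorem of Bousfield and Kan suggests three test questions.

\begin{question*}
Is $\Mod_\bQ$ the only nonzero rational stable mode? Do the stable modes form a set? Is there a minimal nonzero stable mode?
\end{question*}

\noindent We answer all three in the negative.

\begin{theorem*}[Theorem \ref{Main}, Corollary \ref{CorModes}]
Let $\cN$ be any nonzero stable mode. Every Boolean algebra embeds in the poset of modes below $\cN$, by a map preserving zero and binary meets.
\end{theorem*}

\noindent The construction is uniform enough to work over any stable base. The next statement is already nontrivial when $\cC$ is the derived $\infty$-category of a field.

\begin{corollary*}[Corollary \ref{CorFields}]
If $\cC$ is a nonzero presentably symmetric monoidal stable $\infty$-category, there are nonzero idempotent commutative $\cC$-algebras $\cC_1,\cC_2$ with $\cC_1\otimes_\cC\cC_2\cong0$.
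\end{corollary*}

\noindent The modes we build admit no nonzero colimit-preserving functor to $\Sp$. Rationally, this is forced.

\begin{proposition*}[Proposition \ref{Tame}]
A rational stable mode with a nonzero colimit-preserving functor to $\Sp$ is equivalent to $\Mod_\bQ$.
\end{proposition*}

\subsubsection*{Context}
\noindent The first modes were studied by Lurie (HA \S4.8.2) and by Gepner, Groth, and Nikolaus \cite{GGN}. Harpaz \cite{Harpaz} added the modes $\mathrm{CMon}_m$ of higher commutative monoids, and attributes the word `mode' to Schlank. The general theory is due to Carmeli, Schlank, and Yanovski \cite{CSY}, and Yuan \cite{Yuan} showed that their universal mode of height one differs from $\Sp_{T(1)}$. Ragimov and Schlank \cite{RS} give a criterion, under set-theoretic hypotheses, for a property to be classified by a mode.

The stable examples in this literature are built from $\Sp$ and the $\mathrm{CMon}_m$ by tensor products and localizations. Since $\Mod_\bQ$ is $\infty$-semiadditive and has no nontrivial localizations, each of them becomes $\Mod_\bQ$ or $0$ after tensoring with $\Mod_\bQ$. We know of no printed conjecture on the three questions above, and of no earlier answer to any of them. Our theorem should also be compared with that of Hovey and Strickland (\cite{HS} 7.5), by which $\Sp_{K(n)}$ has no nontrivial localizing subcategories. It is nonetheless not minimal as a mode. \\

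\noindent The idea of the proof is that a choice becomes a property once different choices are incompatible. Suppose $\cM$ is generated by a family of idempotents $e$. If the loci $e=1$ and $e=0$ satisfy relations which cannot hold together, then two commuting $\cM$-module structures must agree on $e$. Stating those relations requires new idempotents, which we treat in the same way, and the process closes after $\omega$ steps. The work lies in finding incompatible relations and proving that the result is nonzero.

Several ingredients have precedents. Recording each bit of an object by the behavior of its own block of cardinals, and then iterating, is McAloon's coding method from set theory \cite{McAloon}. We also use the L\'evy collapse and a form of Easton's lemma \cite{Easton}; see \cite{Jech} for both. The linear system in \S\ref{2.1} is a version of Sierpi\'nski's decomposition of a product of sets into a part with small rows and a part with small columns.

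On the algebraic side, the closest work is that of Zelich \cite{Zelich} and Aoki \cite{Aoki}, who construct faithfully flat ring maps which are not descendable. Like them, we tensor together infinitely many pure extensions, and our difference argument in Lemma \ref{HomZero} resembles Zelich's. Their conclusion concerns thick ideals, while we need one about localizing ideals, which we prove from scratch.

\subsubsection*{Organization}
\noindent In \S\ref{1}, we give a criterion for a quotient of a Boolean module category to be a mode, and we review Boolean powers. In \S\ref{2}, we construct the incompatible relations. In \S\ref{3}, we assemble them and prove the main theorem. In \S\ref{4}, we prove the positive result on rational modes and list two remaining problems. No knowledge of forcing is assumed.

\section{Boolean algebras}\label{1}
\noindent We call a presentably symmetric monoidal stable $\infty$-category a \emph{2-ring}. Maps of 2-rings are symmetric monoidal and preserve colimits. We write $\Hom$ for mapping spectra and $[G,X]=\pi_0\Hom(G,X)$. If $e\in\pi_0\End(1_\cD)$ is idempotent, $\cD_e$ is the direct factor of the 2-ring $\cD$ on which $e$ acts as the identity.

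Let $A$ be an $\mathbb{E}_\infty$-ring and $I$ a set of $A$-modules. The localizing subcategory $\langle I\rangle$ is an ideal, so $\Mod_A/\langle I\rangle$ is a 2-ring, and it is the universal one under $\Mod_A$ in which $I$ vanishes. Tensor products of presentable $\infty$-categories commute with such quotients, and $\Mod_A\otimes\cC\cong\Mod_A(\cC)$ (HA 4.8.1.15, 4.8.4.6). So if $\cC$ is stable and $\theta$-compactly generated, we can identify $(\Mod_A/\langle I\rangle)\otimes\cC$ with the \emph{local} objects of $\Mod_A(\cC)$. These are the $X$ with
$$\Hom_A(Y,\Hom(G,X))\cong0\qquad\text{for all }Y\in I\text{ and all $\theta$-compact }G\in\cC.$$

\subsection{A criterion for modes}\label{1.1}
\noindent For a finite Boolean algebra $\sA$, let $\bS[\sA]$ be the product of one copy of the sphere spectrum for each atom. Extend this to all Boolean algebras by filtered colimits. The functor $\bS[-]$ sends coproducts (which we write $\otimes$) to tensor products. The ring $\bZ[\sA]=\bZ\otimes\bS[\sA]=\pi_0\bS[\sA]$ consists of the locally constant integer functions on the Stone space of $\sA$.

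An $\bS[\sA]$-module $X$ in $\cC$ determines a functor $a\mapsto aX$ on $\sA^{\mathrm{op}}$. This identifies $\Mod_{\bS[\sA]}(\cC)$ with the functors $\sA^{\mathrm{op}}\to\cC$ sending finite disjoint joins to products. (The claim is clear for finite $\sA$, and both sides turn filtered unions into limits.)

\begin{lemma}\label{Criterion}
Suppose $\sA$ is generated by elements $e_i$, and $\cM=\Mod_{\bS[\sA]}/\langle I\rangle$. If $\cM_{e_i}\otimes\cM_{\neg e_i}\cong0$ for all $i$, then $\cM$ is a mode. Moreover, each $\cM_a$ is then a mode, and $\cM_a\otimes\cM_b\cong\cM_{a\wedge b}$.
\end{lemma}

\begin{proof}
The 2-ring $\cM\otimes\cM$ is the quotient of $\Mod_{\bS[\sA\otimes\sA]}$ by the two copies of $I$. By hypothesis, the idempotents $e_i\otimes\neg e_i$ and $\neg e_i\otimes e_i$ vanish in it. They generate the kernel of the codiagonal $\sA\otimes\sA\to\sA$, so the quotient of $\Mod_{\bS[\sA\otimes\sA]}$ by the corresponding summands of the unit is $\Mod_{\bS[\sA]}$. There, both copies of $I$ become $I$. Hence the multiplication $\cM\otimes\cM\to\cM$ is an equivalence. It sends $a\otimes b$ to $a\wedge b$, which gives the last claims.
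\end{proof}

\subsection{Boolean powers}\label{1.2}
\noindent Let $\sB$ be a complete Boolean algebra. A \emph{partition} is a set $\cU$ of pairwise disjoint nonzero elements with join $1$. We define $\Shv(\sB)$ to be the quotient of $\Mod_{\bS[\sB]}$ by the cofibers of the maps
$$\bigoplus_{p\in\cU}p\,\bS[\sB]\to\bS[\sB],$$
for all partitions $\cU$. Thus $X$ is local precisely when $X\cong\prod_{p\in\cU}pX$ for all $\cU$. For $Y\in\cC$, let $Y^\sB$ denote the localization of $\bS[\sB]\otimes Y$.

The classical analogue, for an abelian group $N$, is the \emph{Boolean power}
$$N^\sB=\colim_\cU\prod_{p\in\cU}N,$$
where partitions are ordered by refinement. It is a $\bZ[\sB]$-module containing $N$, and $N^\sB\cong\prod_{p\in\cU}pN^\sB$ for every partition. We call $\sB$ \emph{$\theta$-distributive} if any set of fewer than $\theta$ partitions has a common refinement.

\begin{lemma}\label{Power}
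If $\cC$ is stable and $\theta$-compactly generated, $\sB$ is $\theta$-distributive, and $G$ is $\theta$-compact, then $[G,Y^\sB]\cong[G,Y]^\sB$. The isomorphism is $\bZ[\sB]$-linear, natural in $Y$, and compatible with the maps from $[G,Y]$.
\end{lemma}

\begin{proof}
Local modules are the same as $\cC$-valued presheaves on $\sB\setminus\{0\}$ which send all disjoint joins to products. In these terms, $Y^\sB$ is the reflection of the constant presheaf $Y_0$ with value $Y$.

Given a partition $\cU$, let $S_\cU$ be the set of nonzero elements lying below some member of $\cU$. Let $Y_\cU$ be the right Kan extension of $Y_0|_{S_\cU}$, so that $Y_\cU(b)=\prod_{p\in\cU,\ p\wedge b\neq0}Y$. Every local presheaf $X$ is right Kan extended from $S_\cU$, and $Y_0\to Y_\cU$ is an equivalence on $S_\cU$. So $\Hom(Y_\cU,X)\cong\Hom(Y_0,X)$. The same then holds for $Y_\infty=\colim_\cU Y_\cU$.

This colimit is $\theta$-filtered, so $[G,Y_\infty(b)]\cong b\,[G,Y]^\sB$ for every $\theta$-compact $G$. It follows that $Y_\infty$ is local, and therefore that $Y_\infty\cong Y^\sB$.
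\end{proof}

\noindent Our complete Boolean algebras will be the algebras $\RO(P)$ of regular open subsets of posets $P$, where `open' means downward closed. Maximal antichains of $P$ give a cofinal family of partitions. We abbreviate $N^{\RO(P)}$ to $N^P$. An element of $N^P$ is represented by a function $f$ from a dense open subset of $P$ to $N$ with $f(p')=f(p)$ whenever $p'\leq p$. Two functions are identified if they agree on a dense subset.

A poset is \emph{$\lambda$-closed} if descending sequences of length less than $\lambda$ have lower bounds. In this case $\RO(P)$ is $\lambda$-distributive. Products of posets always have full support, so a product of $\lambda$-closed posets is $\lambda$-closed. The next lemma is Easton's, in the form we need.

\begin{lemma}\label{Easton}
If $\lambda$ is regular, $|P'|<\lambda$, and $P''$ is $\lambda$-closed, then $N^{P'\times P''}\cong(N^{P'})^{P''}$, naturally in $N$.
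\end{lemma}

\begin{proof}
Let $f$ be defined on a dense open $D\subseteq P'\times P''$. Call $q\in P''$ good if $\{p:(p,q)\in D\}$ is dense in $P'$. Good elements form an open set. It is dense: enumerate $P'$, and for each $p$ in turn, lower $q$ so that $(p',q)\in D$ for some $p'\leq p$, using closure at limit steps and at the end.

For good $q$, the function $f(-,q)$ defines an element of $N^{P'}$, which does not change when $q$ is lowered. This defines the map. If $f(-,q)$ represents zero for densely many $q$, then $f$ vanishes on a dense set, so the map is injective. Given representatives $f_q$ indexed by a maximal antichain of $P''$, the formula $f(p,q')=f_q(p)$ for $q'\leq q$ shows that it is surjective.
\end{proof}

\section{Incompatible relations}\label{2}
\noindent In this section, we construct a module $K_\vk$ over a Boolean ring spectrum and a complete Boolean algebra $\sB_\vk$. We prove that no nonzero 2-ring receives a map from $\Shv(\sB_\vk)$ and also kills $K_\vk$ (\S\ref{2.2}). On the other hand, killing $K_\vk$ is compatible with Boolean powers that are either much smaller or highly closed (\S\ref{2.3}).

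\subsection{A linear system}\label{2.1}
\noindent Let $\kappa$ be an uncountable regular cardinal. Let $\sD_\kappa$ be the Boolean algebra of subsets of $\kappa\times\kappa^+$ generated by the sets $a\times\kappa^+$ and $\kappa\times b$ with $|a|,|b|<\kappa$. It contains the singletons $d_{\alpha\beta}=\{(\alpha,\beta)\}$. Put $c_{\alpha\beta}=1$ if the ordinals $\alpha$ and $\beta$ are both even, and $c_{\alpha\beta}=0$ otherwise. For an element $m$ of a $\bZ[\sD_\kappa]$-module, we consider the following system in unknowns $x_\beta$, $y_\alpha$:
\begin{equation}\label{System}
d_{\alpha\beta}\,(x_\beta+y_\alpha-c_{\alpha\beta}\,m)=0\qquad(\alpha<\kappa,\ \beta<\kappa^+).
\end{equation}

\begin{definition}
Write $A=\bS[\sD_\kappa]$. The $A$-module $J_\kappa$ is the cofiber of the map
$$\bigoplus_{\alpha,\beta}d_{\alpha\beta}A\longrightarrow Au\oplus\bigoplus_\beta Ax_\beta\oplus\bigoplus_\alpha Ay_\alpha$$
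sending $d_{\alpha\beta}$ to $d_{\alpha\beta}(x_\beta+y_\alpha-c_{\alpha\beta}u)$. We regard it as pointed by $u:A\to J_\kappa$.
\end{definition}

\noindent Thus $m\in\pi_0X$ extends along $u$ to a map $J_\kappa\to X$ if and only if (\ref{System}) is solvable in $\pi_0X$.

We will take infinite tensor products of pointed modules, meaning the filtered colimits of the finite tensor products along the base points.

\begin{definition}
Let $\sE_\kappa=\bigotimes_{\gamma<\kappa}\sD_\kappa^\gamma$ be the coproduct of $\kappa$ copies of $\sD_\kappa$, and let $K_\kappa=\bigotimes_{\gamma<\kappa}J_\kappa^\gamma$, a pointed $\bS[\sE_\kappa]$-module. Let $P_\kappa$ be the poset of functions $p:t\to\kappa^+$, for ordinals $t<\kappa$, where $p'\leq p$ means that $p'$ extends $p$.

A sequence $\vk=(\kappa_0,\kappa_1,\ldots)$ of uncountable regular cardinals is \emph{sparse} if $2^{\kappa_n}<\kappa_{n+1}$ for all $n<\omega$. In this case we write
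$$\sE_\vk=\bigotimes_n\sE_{\kappa_n},\qquad K_\vk=\bigotimes_nK_{\kappa_n},\qquad P_\vk=\prod_nP_{\kappa_n},\qquad\sB_\vk=\RO(P_\vk).$$
\end{definition}

\noindent All of these modules are connective. The poset $P_\kappa$ is $\kappa$-closed, so $P_\vk$ is $\kappa_0$-closed. The ring $\bZ[\sE_\kappa]$ and the homology groups of $\bZ\otimes K_\kappa$ have cardinality at most $2^\kappa$.

\begin{lemma}\label{Pure}
If $Z$ is an $\bS[\sE_\vk]$-module with $Z\otimes_{\bS[\sE_\vk]}K_\vk\cong0$, then $Z\cong0$.
\end{lemma}

\begin{proof}
A finite subsystem of (\ref{System}) with $m=1$ is solvable in $\bZ[\sD_\kappa]$: take $y_\alpha=0$ and $x_\beta=\sum_\alpha c_{\alpha\beta}d_{\alpha\beta}$, summing over the equations that occur. So $u$ is a filtered colimit of split monomorphisms, and tensoring any module with $u$ gives an injection on homotopy groups. This property passes to finite, and then to infinite, tensor products.
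\end{proof}

\subsection{Collapsing}\label{2.2}
\begin{proposition}\label{Collapse}
Let $\vk$ be sparse. Suppose a 2-ring $\cD$ receives maps from $\Mod_{\bS[\sE_\vk]}$ and from $\Shv(\sB_\vk)$. If the first map sends $K_\vk$ to zero, then $\cD\cong0$.
\end{proposition}

\begin{proof}
Let $R=\pi_0\End(1_\cD)$. Fix $\kappa=\kappa_n$ and one of the copies of $\sD_\kappa$ in $\sE_\vk$. Every maximal antichain $\cU$ of $P_\kappa$ gives a partition of $\sB_\vk$, and therefore $R\cong\prod_{p\in\cU}pR$. We will use this to solve (\ref{System}) in $R$ with $m=1$.

For $\beta<\kappa^+$, let $\cU_\beta$ consist of the $p$ whose domain is a successor $t(p)+1$, and which take the value $\beta$ at $t(p)$ and nowhere else. For $\alpha<\kappa$, let $\cU^\alpha$ consist of the $q$ with domain $\alpha+1$. Both are maximal antichains. Define $x_\beta,y_\alpha\in R$ by
\begin{align*}
p\,x_\beta&=p\cdot\big(\{\alpha'<t(p):c_{\alpha'\beta}=1\}\times\kappa^+\big)&&(p\in\cU_\beta),\\
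q\,y_\alpha&=q\cdot\big(\kappa\times\{\beta'\in\mathrm{im}(q):c_{\alpha\beta'}=1\}\big)&&(q\in\cU^\alpha).
\end{align*}
The sets in parentheses belong to $\sD_\kappa$, and so define idempotents of $R$.

If $p\in\cU_\beta$ and $q\in\cU^\alpha$ are incompatible, then $pq=0$. Otherwise one extends the other, and then $\beta\in\mathrm{im}(q)$ if and only if $t(p)\leq\alpha$. So exactly one of the conditions $\alpha<t(p)$ and $\beta\in\mathrm{im}(q)$ holds. In all cases,
$$pq\,d_{\alpha\beta}(x_\beta+y_\alpha-c_{\alpha\beta})=0.$$
Since this holds for all $p$ and $q$, we have solved (\ref{System}).

Therefore the base point of each $J_{\kappa_n}^\gamma$ acquires a retraction in $\cD$. Tensoring these maps of pointed objects together shows that $1_\cD$ is a retract of the image of $K_\vk$, which is zero.
\end{proof}

\subsection{Thin modules}\label{2.3}
\noindent We now describe modules in which (\ref{System}) has no solutions with $m\neq0$, for most of the copies of $\sD_\kappa$. Write $d^\gamma_{\alpha\beta}$ for the element $d_{\alpha\beta}$ of $\sD_\kappa^\gamma$.

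\begin{definition}\label{Thin}
Let $\sE=\sE_\kappa\otimes\sE'$. A $\bZ[\sE]$-module $N$ is \emph{$\kappa$-thin} if there are $\bZ[\sE']$-linear maps $\epsilon^\gamma_{\alpha\beta}:N\to N$, for $\gamma,\alpha<\kappa$ and $\beta<\kappa^+$, such that:
\begin{enumerate}
\item $\epsilon^\gamma_{\alpha\beta}(d^\gamma_{\alpha\beta}z)=\epsilon^\gamma_{\alpha\beta}(z)$ for all $z\in N$;
\item every $z\in N$ has a \emph{support}, meaning a set $s\subseteq\kappa^+$ with $|s|<\kappa$ for which
\begin{align*}
\epsilon^\gamma_{\alpha\beta}z&=z&&\text{whenever }\gamma\notin s,\\
\epsilon^\gamma_{\alpha\beta}z&=\epsilon^\gamma_{\alpha'\beta}z&&\text{whenever }\alpha,\alpha'\notin s,\\
\epsilon^\gamma_{\alpha\beta}z&=\epsilon^\gamma_{\alpha\beta'}z&&\text{whenever }\beta,\beta'\notin s.
\end{align*}
\end{enumerate}
\end{definition}

\begin{example}\label{ThinEx}
Let $G,W$ be objects of a presentable stable $\infty$-category, with $G$ $\kappa$-compact. Then $N=[G,\bS[\sE]\otimes W]$ is $\kappa$-thin.

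Indeed, let $\epsilon^\gamma_{\alpha\beta}$ be induced by the endomorphism of $\sE$ which evaluates the factor $\sD_\kappa^\gamma$ at $(\alpha,\beta)$ and fixes the other factors. It sends $d^\gamma_{\alpha\beta}$ to $1$, which gives (1). For $|s|<\kappa$, let $\sE_s$ be generated by $\sE'$ together with the sets $a\times\kappa^+$ and $\kappa\times b$, for $a,b\subseteq s$, in the copies $\gamma\in s$. Then $\sE$ is the $\kappa$-filtered union of the $\sE_s$. So any $z\in N$ comes from some $[G,\bS[\sE_s]\otimes W]$, and $s$ is a support for $z$.
\end{example}

\begin{example}\label{ThinClosed}
Since $\kappa$ is regular, a product of fewer than $\kappa$ thin modules is thin. Thinness also passes to subquotients and filtered colimits, provided that the maps involved commute with the operators $\epsilon$. In particular, if $N$ is $\kappa$-thin and $|P|<\kappa$, then $N^P$ is $\kappa$-thin.
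\end{example}

\begin{lemma}\label{HomZero}
If $N$ is $\kappa$-thin, every $\bZ[\sE_\kappa]$-linear map $\pi_0K_\kappa\to N$ is zero.
\end{lemma}

\begin{theorem}\label{Vanish}
Let $\vk$ be sparse, and let $N$ be a $\bZ[\sE_\vk]$-module which is $\kappa_n$-thin for every $n$. Then $\RHom_{\bZ[\sE_\vk]}(\bZ\otimes K_\vk,N)\cong0$.
\end{theorem}

\begin{proof}[Proof of lemma]
Let $m$ be the image of some $k\in\pi_0K_\kappa$. The element $k$ comes from a finite tensor product, so it has the form $u\otimes k'$ with $u\in\pi_0J_\kappa^\gamma$, for all but finitely many $\gamma$. Choose such a $\gamma$ outside a support of $m$, and omit it from the notation. The images of $x_\beta\otimes k'$ and $y_\alpha\otimes k'$ solve (\ref{System}) in $N$. Calling them $x_\beta$ and $y_\alpha$ again, and applying $\epsilon_{\alpha\beta}$, we find
\begin{equation}\label{Evaluated}
\epsilon_{\alpha\beta}x_\beta+\epsilon_{\alpha\beta}y_\alpha=c_{\alpha\beta}\,m.
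\end{equation}

Choose a support for each $y_\alpha$. Their union has cardinality at most $\kappa$, so it misses some even $\beta_0<\kappa^+$ and some odd $\beta_1<\kappa^+$. Next choose an even $\alpha_0<\kappa$ and an odd $\alpha_1<\kappa$ outside supports of $x_{\beta_0}$ and $x_{\beta_1}$. Add the four equations (\ref{Evaluated}) at $(\alpha_i,\beta_j)$, with signs $(-1)^{i+j}$. The terms involving $x$ cancel in pairs, and so do the terms involving $y$. The right side is $m$, so $m=0$.
\end{proof}

\begin{proof}[Proof of theorem]
Write $R_n=\bZ[\sE_{\kappa_n}]$ and $L_n=\bZ\otimes K_{\kappa_n}$. Let $R_{<n}$ and $L_{<n}$ be the derived tensor products over $\bZ$ of the first $n$ of these. We claim that
$$Z_n=\RHom_{R_{<n}}(L_{<n},N)$$
has no cohomology in degrees below $n$. This is clear for $n=0$.

Assume the claim for $n$. By sparseness, $L_{<n}$ is represented by a connective complex of free $R_{<n}$-modules of ranks less than $\kappa_n$. The operators witnessing that $N$ is $\kappa_n$-thin are $R_{<n}$-linear. They therefore act on the resulting complex computing $Z_n$, whose terms are products of fewer than $\kappa_n$ copies of $N$. By Example \ref{ThinClosed}, $H^n(Z_n)$ is a $\kappa_n$-thin $R_n$-module. Now
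$$Z_{n+1}\cong\RHom_{R_n}(L_n,Z_n),$$
and $L_n$ is connective. So $Z_{n+1}$ has no cohomology below degree $n$, and
$$H^n(Z_{n+1})\cong\Hom_{R_n}(\pi_0K_{\kappa_n},H^n(Z_n))=0$$
by the lemma. This proves the claim.

The complex in the theorem is the homotopy limit of the tower $(Z_n)$, or of any of its tails. By the claim, it has no cohomology below degree $n$, for every $n$.
\end{proof}

\begin{corollary}\label{Robust}
Let $\vk$ be sparse, and let $\cC$ be stable and $\theta$-compactly generated, with $\theta\leq\kappa_0$. Suppose that $P'$ is $\theta$-closed with $|P'|<\kappa_0$, and that $P''$ is $\lambda$-closed for a regular $\lambda>\sup_n\kappa_n$. For any Boolean algebra $\sE'$ and any $W\in\cC$, put
$$Y=\big(\bS[\sE_\vk\otimes\sE']\otimes W\big)^{\RO(P'\times P'')}.$$
Then $\Hom_{\bS[\sE_\vk]}(K_\vk,\Hom(G,Y))\cong0$ for all $\theta$-compact $G\in\cC$.
\end{corollary}

\begin{proof}
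Let $X=\Hom(G,Y)$. By Lemmas \ref{Power} and \ref{Easton}, each homotopy group of $X$ has the form $(N^{P'})^{P''}$, where $N=[\Sigma^jG,\bS[\sE_\vk\otimes\sE']\otimes W]$. By Examples \ref{ThinEx} and \ref{ThinClosed}, Theorem \ref{Vanish} applies to $N^{P'}$.

The module $(N^{P'})^{P''}$ is a $\lambda$-filtered colimit of products of copies of $N^{P'}$. Since $\bZ\otimes K_\vk$ is represented by a connective complex of free modules of ranks less than $\lambda$, its Ext groups commute with these operations. So $\Hom_{\bS[\sE_\vk]}(K_\vk,-)$ vanishes on every homotopy group of $X$.

It then vanishes on bounded truncations of $X$, and, by Postnikov towers, on each $\tau_{>-j}X$. Its value on $X$ therefore agrees with its value on $\tau_{\leq-j}X$. The latter has no homotopy above degree $-j$, because $K_\vk$ is connective. As $j$ is arbitrary, the value is zero.
\end{proof}

\section{Exotic modes}\label{3}
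\subsection{Statements}\label{3.1}
\begin{theorem}\label{Main}
Let $\theta$ be an uncountable regular cardinal and $\sA_0$ a Boolean algebra. There are a stable mode $\cM$ and a ring map $\bZ[\sA_0]\to\pi_0\End(1_\cM)$ with the following properties.
\begin{enumerate}
\item Let $a\in\sA_0$ be nonzero, and let $\cC$ be a $\theta$-compactly generated stable $\infty$-category. Then $\cC\to\cM_a\otimes\cC$ sends every nonzero morphism with $\theta$-compact source to a nonzero morphism.
\item Every colimit-preserving functor $\cM\to\Sp$ is zero.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorModes}
If $\cN$ is a nonzero stable mode, every Boolean algebra embeds in the poset of modes below $\cN$, preserving zero and binary meets. In particular, these modes form a proper class, and $\cN$ is not minimal among nonzero modes.
\end{corollary}

\begin{corollary}\label{CorFields}
Every nonzero 2-ring $\cC$ has nonzero idempotent commutative algebras $\cC_1,\cC_2$ with $\cC_1\otimes_\cC\cC_2\cong0$.
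\end{corollary}

\begin{proof}[Proof of corollaries]
Any nonzero 2-ring $\cC$ is $\theta$-compactly generated for some uncountable regular $\theta$. Apply (1) to the identity of a nonzero $\theta$-compact object. This shows that $\cM_a\otimes\cC\not\cong0$ for all $a\neq0$. These are idempotent $\cC$-algebras, and
$$(\cM_a\otimes\cC)\otimes_\cC(\cM_b\otimes\cC)\cong\cM_{a\wedge b}\otimes\cC.$$
Taking $a\neq0,1$ and $b=\neg a$ gives the second corollary.

For the first, take $\cC=\cN$ and consider the map $a\mapsto\cM_a\otimes\cN$. It preserves zero and meets. If $a\not\leq b$, then tensoring with $\cM_{a\wedge\neg b}$ annihilates $\cM_b\otimes\cN$ but not $\cM_a\otimes\cN$. So the map is injective.
\end{proof}

\begin{warning}
If $\cC$ is an $\cM$-module, then (2) implies that every colimit-preserving functor $\cC\to\Sp$ is zero, as we see by composing with $-\otimes X:\cM\to\cC$ for each $X\in\cC$. So a nonzero $\cM$-module is not dualizable, and has no nonzero compact objects.
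\end{warning}

\noindent We construct $\cM$ and prove (2) in \S\ref{3.2}. We prove (1) in \S\ref{3.3}.

\subsection{The construction}\label{3.2}
\noindent By recursion on all ordinals $i$, choose sparse sequences $\vk(i)$. Abbreviate the associated objects to $\sE_i$, $K_i$, $P_i$, and $\sB_i$. We require the first term $\kappa_0(i)$ to exceed $\theta$, the cardinality of $\prod_{j<i}P_j$, and the supremum of all terms of all earlier sequences.

Next we choose an ordinal $\delta$ and a \emph{label} $\ell(i)$ for each $i<\delta$. A label is an element of the disjoint union of $\sA_0$ and the $\sE_j$ and $\sB_j$ with $j<i$. We require that every element of $\sA_0$, and of each $\sE_j$ and $\sB_j$ with $j<\delta$, occur as a label. To arrange this, put $\delta_0=0$. Choose $\delta_{n+1}$ so that the interval $[\delta_n,\delta_{n+1})$ surjects onto the disjoint union of $\sA_0$ and the $\sE_j,\sB_j$ with $j<\delta_n$, and let $\delta=\sup_n\delta_n$.

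For $T\subseteq\delta$, write $\sB_T=\RO(\prod_{i\in T}P_i)$. If $T\subseteq T'$, then $\sB_T$ is a complete subalgebra of $\sB_{T'}$. Each $\sB_T$ is $\theta$-distributive. Put
$$\sE=\sA_0\otimes\bigotimes_{i<\delta}\sE_i,\qquad\sB=\RO\Big(\prod_{i<\delta}P_i\Big).$$
Define $e_i\in\sE\otimes\sB$, for $i<\delta$, by the recursion
$$e_i=\begin{cases}\ell(i)&\text{if $\ell(i)$ is in $\sA_0$ or in some $\sE_j$},\\ \ell(i)\wedge\neg e_j&\text{if $\ell(i)$ is in $\sB_j$}.\end{cases}$$
Let $\sA\subseteq\sE\otimes\sB$ be the subalgebra generated by the $e_i$. It contains $\sE$, and it contains $b\wedge\neg e_i$ for all $i<\delta$ and $b\in\sB_i$.

\begin{definition}\label{DefM}
The 2-ring $\cM$ is the quotient of $\Mod_{\bS[\sA]}$ by the following modules, for all $i<\delta$:
\begin{itemize}
\item[$(K_i)$] the module $e_i\,\bS[\sA]\otimes_{\bS[\sE_i]}K_i$;
\item[$(P_i)$] the cofiber of $\bigoplus_{p\in\cU}(p\wedge\neg e_i)\,\bS[\sA]\to(\neg e_i)\,\bS[\sA]$, for each partition $\cU$ of $\sB_i$.
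\end{itemize}
\end{definition}

\begin{proposition}
The 2-ring $\cM$ is a mode, and every colimit-preserving functor $\cM\to\Sp$ is zero.
\end{proposition}

\begin{proof}
By $(K_i)$, the map $\Mod_{\bS[\sE_i]}\to\cM_{e_i}$ kills $K_i$. By $(P_i)$, the assignment $b\mapsto b\wedge\neg e_i$ induces a map $\Shv(\sB_i)\to\cM_{\neg e_i}$. Proposition \ref{Collapse} gives $\cM_{e_i}\otimes\cM_{\neg e_i}\cong0$. Since the $e_i$ generate $\sA$, Lemma \ref{Criterion} shows that $\cM$ is a mode.

A colimit-preserving functor $\cM\to\Sp$ is given by $Z\otimes_{\bS[\sA]}-$, for a module $Z$ whose tensor product with every module of Definition \ref{DefM} is zero. Choose $i$ with label $1\in\sA_0$, so that $e_i=1$. Then $Z\otimes_{\bS[\sE_i]}K_i\cong0$, and $Z\cong0$ by Lemma \ref{Pure}.
\end{proof}

\subsection{Nonvanishing}\label{3.3}
\noindent It remains to produce local objects. The Boolean power by all of $\sB$ satisfies every relation $(P_i)$. To satisfy $(K_i)$ as well, we must omit the factor $P_i$ on the locus $e_i=1$. We will do this for finitely many $i$ at a time, and then take an inverse limit.

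Let $F\subseteq\delta$ be finite, and let $\sigma:F\to\{0,1\}$. Writing $e^1=e$ and $e^0=\neg e$, put
$$[\sigma]=\bigwedge_{i\in F}e_i^{\sigma(i)},\qquad T(\sigma)=\delta\setminus\sigma^{-1}(1),\qquad\sA_\sigma=\sE\otimes\sB_{T(\sigma)}\subseteq\sE\otimes\sB.$$
For fixed $F$, the elements $[\sigma]$ are disjoint with join $1$. Some of them may be zero.

\begin{lemma}\label{Reduce}
For all $a\in\sA$, we have $a\wedge[\sigma]\in\sA_\sigma$. In particular, $[\sigma]\in\sA_\sigma$.
\end{lemma}

\begin{proof}
Define $\bar e_i\in\sA_\sigma$ by the same recursion as $e_i$, except that $\bar e_i=0$ when $\ell(i)$ is in $\sB_j$ with $j\in\sigma^{-1}(1)$. Let $[\sigma]_{<i}$ be the meet of the $e_j^{\sigma(j)}$ with $j\in F$ and $j<i$. We claim that
$$e_i\wedge[\sigma]_{<i}=\bar e_i\wedge[\sigma]_{<i}.$$
This is trivial unless $\ell(i)$ is in some $\sB_j$. If $j\in\sigma^{-1}(1)$, then $[\sigma]_{<i}\leq e_j$, so both sides are zero. Otherwise the claim for $i$ follows from the claim for $j<i$.

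Applying the claim to the elements of $F$ in increasing order gives $[\sigma]=\bigwedge_{i\in F}\bar e_i^{\,\sigma(i)}\in\sA_\sigma$. So the elements $a$ with $a\wedge[\sigma]\in\sA_\sigma$ form a subalgebra of $\sE\otimes\sB$. By the claim, it contains every $e_i$.
\end{proof}

\noindent Define
$$\sA_F=\{a\in\sE\otimes\sB:\ a\wedge[\sigma]\in\sA_\sigma\text{ for all }\sigma:F\to\{0,1\}\}.$$
By the lemma, this is a subalgebra containing $\sA$, and it is the product over $\sigma$ of the parts of $\sA_\sigma$ below $[\sigma]$. Let $\cD_F$ be the quotient of $\Mod_{\bS[\sA_F]}$ by the cofibers of
\begin{equation}\label{RelF}
\bigoplus_{p\in\cU}(p\wedge[\sigma])\,\bS[\sA_F]\to[\sigma]\,\bS[\sA_F],
\end{equation}
for all $\sigma$ and all partitions $\cU$ of $\sB_{T(\sigma)}$. Then
\begin{equation}\label{Product}
\cD_F\cong\prod_\sigma\big(\Mod_{\bS[\sE]}\otimes\Shv(\sB_{T(\sigma)})\big)_{[\sigma]}.
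\end{equation}

Suppose that $F\subseteq F'$. If $\sigma'$ extends $\sigma$, then $T(\sigma')\subseteq T(\sigma)$. Since $[\sigma]$ is the join of these $[\sigma']$, we have $\sA_{F'}\subseteq\sA_F$. Extension of scalars sends the map (\ref{RelF}) for $(\sigma',\cU)$ to a summand of the map (\ref{RelF}) for $(\sigma,\cU)$. So the $\cD_F$ form a cofiltered diagram of 2-rings under $\Mod_{\bS[\sA]}$, with maps $\cD_{F'}\to\cD_F$.

\begin{proof}[Proof of Theorem \ref{Main}(1)]
Fix $W\in\cC$. Let $X_F\in\Mod_{\bS[\sA]}(\cC)$ be the result of applying to $\bS[\sA]\otimes W$ first the functor $\Mod_{\bS[\sA]}(\cC)\to\cD_F\otimes\cC$ and then its right adjoint. The $X_F$ form a cofiltered diagram under $\bS[\sA]\otimes W$. By (\ref{Product}),
$$X_F\cong\bigoplus_\sigma\,[\sigma]\,(\bS[\sE]\otimes W)^{\sB_{T(\sigma)}},$$
where $a\in\sA$ acts on the summand indexed by $\sigma$ through $a\wedge[\sigma]$.

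First, $X_F$ is local for every relation $(P_i)$, because these relations vanish in $\cD_F$. Indeed, consider the factor of (\ref{Product}) indexed by $\sigma$. If $i\notin T(\sigma)$, then $\neg e_i$ is zero there. If $i\in T(\sigma)$, then a partition of $\sB_i$ is also a partition of $\sB_{T(\sigma)}$, and $(P_i)$ becomes a summand of the cofiber of (\ref{RelF}).

Second, $X_F$ is local for $(K_i)$ whenever $i\in F$. We must show that
$$\Hom_{\bS[\sE_i]}(K_i,\Hom(G,e_iX_F))\cong0$$
for all $\theta$-compact $G$. The module $e_iX_F$ is the sum of the summands with $\sigma(i)=1$. Each of them is an $\bS[\sE_i]$-linear retract of $(\bS[\sE]\otimes W)^{\sB_{T(\sigma)}}$. Since $i\notin T(\sigma)$, we have $\sB_{T(\sigma)}=\RO(P'\times P'')$, where
$$P'=\prod_{j\in T(\sigma),\ j<i}P_j,\qquad P''=\prod_{j\in T(\sigma),\ j>i}P_j.$$
Here $P'$ is $\theta$-closed with $|P'|<\kappa_0(i)$, and $P''$ is $\kappa_0(i+1)$-closed. So Corollary \ref{Robust} applies.

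Now let $X=\lim_FX_F$. Local objects are closed under limits, and for each $i$ we may compute the limit using only the sets $F$ containing $i$. Therefore $X$ is local for all the relations of Definition \ref{DefM}. Writing $L$ for the localization onto $\cM\otimes\cC$, we obtain a factorization
$$\bS[\sA]\otimes W\to L(\bS[\sA]\otimes W)\to X\to X_\emptyset=(\bS[\sE]\otimes W)^\sB.$$

Finally, let $w:G\to W$ be nonzero, with $G$ $\theta$-compact, and let $a\in\sA_0$ be nonzero. Some Boolean homomorphism $\sE\to\{0,1\}$ sends $a$ to $1$, and it carries $aw\in[G,\bS[\sE]\otimes W]$ to $w$. So $aw\neq0$. By Lemma \ref{Power}, $aw$ remains nonzero in $[G,X_\emptyset]$, and hence it is nonzero in $[G,aL(\bS[\sA]\otimes W)]$. By adjunction, this element is the image of $w$ in $\cM_a\otimes\cC$.
\end{proof}

\section{Rational modes}\label{4}
\noindent By Corollary \ref{CorModes}, there is a proper class of modes below $\Mod_\bQ$. We end by showing that all of them, except for $\Mod_\bQ$ itself, share property (2) of Theorem \ref{Main}.

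\subsection{Functors to spectra}\label{4.1}
\begin{proposition}\label{Tame}
If $\cM$ is a rational stable mode and $\Phi:\cM\to\Sp$ is a nonzero colimit-preserving functor, then $\cM\cong\Mod_\bQ$.
\end{proposition}

\begin{proof}
Replacing $\Phi$ by $\Phi(Y\otimes-)$ for a suitable $Y$, we may assume that $V=\Phi(1)$ has a nonzero element $v\in\pi_0V$. Since $V$ is rational, there is a map $\rho:V\to\bQ$ with $\rho(v)=1$. Let $\iota:\Sp\to\cM$ be the unit, so that $\iota\bQ\cong1$.

The two inclusions $\cM\to\cM\otimes\cM$ are equivalent as maps of 2-rings, since both are inverse to the multiplication. Composing them with $\mathrm{id}\otimes\Phi$ gives a natural equivalence $\iota\Phi(X)\cong X\otimes\iota V$, which is the identity for $X=1$. Composing further with $\rho$ gives a natural split epimorphism $s_X:\iota\Phi(X)\to X$. In particular, the unit generates $\cM$.

For $f:1\to X$, naturality gives $s_X\circ\iota\Phi(f)\circ\iota v=f$. So $f\mapsto\Phi(f)(v)$ exhibits $[1,-]$ as a natural retract of $\pi_0\Phi$. Hence $[1,-]$ preserves direct sums, and the unit is compact. It follows that $\cM\cong\Mod_R$ for a nonzero commutative $\bQ$-algebra $R$ (HA 7.1.2.7), and $R\otimes R\cong R$ by idempotence. The K\"unneth formula now gives $R\cong\bQ$.
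\end{proof}

\subsection{Problems}\label{4.2}
\noindent The relations in our construction have large uncountable arity, and the proof of Theorem \ref{Vanish} depends on this.

\begin{question}
Is there a rational stable mode, other than $0$ and $\Mod_\bQ$, which is $\aleph_1$-compactly generated with $\aleph_1$-compact unit?
\end{question}

\noindent Lemma \ref{Criterion} makes a choice of idempotent canonical, but it says nothing about other algebraic data.

\begin{question}
Which commutative rings embed in $\pi_0\End(1_\cM)$ for a stable mode $\cM$? Can a nonzero rational mode contain a square root of $-1$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Aoki} K. Aoki, \textit{On cohomology of locally profinite sets}, arXiv:2411.05995.
\bibitem{BK} A. K. Bousfield and D. M. Kan, \textit{The core of a ring}, J. Pure Appl. Algebra 2 (1972), 73--81.
\bibitem{CSY} S. Carmeli, T. M. Schlank, and L. Yanovski, \textit{Ambidexterity and height}, Adv. Math. 385 (2021), 107763.
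\bibitem{Easton} W. B. Easton, \textit{Powers of regular cardinals}, Ann. Math. Logic 1 (1970), 139--178.
\bibitem{GGN} D. Gepner, M. Groth, and T. Nikolaus, \textit{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015), 3107--3153.
\bibitem{Harpaz} Y. Harpaz, \textit{Ambidexterity and the universality of finite spans}, Proc. Lond. Math. Soc. 121 (2020), 1121--1170.
\bibitem{HS} M. Hovey and N. P. Strickland, \textit{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no. 666.
\bibitem{Jech} T. Jech, \textit{Set Theory}, third millennium edition, Springer, 2003.
\bibitem{HA} J. Lurie, \textit{Higher Algebra}, 2017.
\bibitem{McAloon} K. McAloon, \textit{Consistency results about ordinal definability}, Ann. Math. Logic 2 (1971), 449--467.
\bibitem{RS} S. Ragimov and T. M. Schlank, \textit{The $\infty$-categorical reflection theorem and applications}, arXiv:2207.09244.
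\bibitem{Yuan} A. Yuan, \textit{The sphere of semiadditive height 1}, arXiv:2208.12844.
\bibitem{Zelich} I. Zelich, \textit{Faithfully flat ring maps are not descendable}, arXiv:2405.08124.
\end{thebibliography}

\end{document}
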